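\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsubsection}{1em}{}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}

\title{A short proof of genus one mirror symmetry for surfaces with torsion canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

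\begin{document}
\maketitle

\begin{abstract}
Ab\'anades-Joglar and Eriksson recently defined a genus one potential $F_1^B$ for manifolds with torsion canonical bundle. They proved that $F_1^A=-F_1^B$ for surfaces, and that $F_1^A=\pm F_1^B$ fails in general. We give a shorter proof of these three statements. The seven types of bielliptic surfaces are treated at once, by one Poisson summation on the $B$-side and a count of fixed points on the $A$-side. The free limit of Enriques involutions is given by an explicit pencil, and the counterexample comes from comparing two terms.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Main results}
Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV} predicted that the genus one Gromov--Witten invariants of a Calabi--Yau manifold can be read from the analytic torsion of its mirror. This is known for the quintic threefold \cite{FLY} and for Calabi--Yau hypersurfaces in projective space \cite{EFM22}. For canonical bundles of finite order, Ab\'anades-Joglar and Eriksson obtained the following result.

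\begin{maintheorem}[\cite{AJE}]
Consider projective manifolds with $c_1=0$ in rational cohomology.
\begin{itemize}
\item Their unipotent degenerations have a potential $F_1^B$, extending that of \cite{EFM22}.
\item Every such surface has a mirror family for which $F_1^A=-F_1^B$.
\item In higher dimension, the identity $F_1^A=\pm F_1^B$ can fail for both signs.
\end{itemize}
\end{maintheorem}

The precise statements are Theorems \ref{A}, \ref{B} and \ref{C}. They are due to \cite{AJE}. Our contribution is a simpler proof, which uses no result of that paper.

\subsection{The two potentials}

\subsubsection{}
Let $X$ have dimension $n$, let $\tau$ be a complexified K\"ahler class, and put $q^\beta=e^{2\pi i\langle\beta,\tau\rangle}$. With $N_{1,\beta}=\deg[\Mbar_1(X,\beta)]^{\rm vir}$, the $A$-side potential is the formal series
\[
F_1^A=-\frac{2\pi i}{24}\int_X c_{n-1}(X)\,\tau+\sum_{\beta\ne0}N_{1,\beta}\,q^\beta .
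\]

\subsubsection{}
A \emph{polarized family} is a proper holomorphic submersion $f:\X\to S$ with connected fibers, together with a flat section of $R^2f_*\Q$ which is K\"ahler on each fiber. Such a family is locally projective. We always take $S=(\D^*)^r$, with coordinates $s_j$, and we shrink the disc $\D$ when needed. The Euler characteristic of a fiber is denoted by $\chi$. Section \ref{sec:bcov} recalls the invariant $\tau_{BCOV}$ and constructs two sections $\eta_{BCOV}$ and $\theta$ from limit mixed Hodge structures.

\begin{theorem}\label{A}
Let $\X\to(\D^*)^r$ be a polarized family of $n$-folds with torsion canonical bundle and unipotent monodromy. Assume that $\log\tau_{BCOV}\in L^2_{loc}(\D^r)$. There is a unique function
\[
F_1^B=\sum_j\alpha_j\log s_j+G(s),\qquad \alpha_j\in\R,\quad G\in\mathcal O(\D^r),\quad G(0)=0,
\]
such that, for some constant $C>0$,
\[
\tau_{BCOV}^6=C\,\bigl|\exp\bigl((-1)^n24F_1^B\bigr)\bigr|\;\frac{\|\theta\|^{\chi}}{\|\eta_{BCOV}\|^{12}} .
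\]
\end{theorem}

\subsection{The case of surfaces}
A projective surface with $c_1=0$ is a K3, abelian, Enriques or bielliptic surface.

\begin{theorem}\label{B}
For every such surface $X$ there is a polarized family $\X\to(\D^*)^r$ of surfaces of the same type, with the following properties.
\begin{enumerate}
\item The family and its canonical cover have unipotent monodromy. The limit mixed Hodge structure on each $H^k(X_s)$ is Hodge--Tate.
\item The cusp of the coarse moduli space reached as $s\to0$ is represented by a one-parameter degeneration of canonical covers, on whose central fiber the deck group acts freely.
\item One has $s_j=e^{2\pi iz_j}$, where the $z_j$ are quotients of canonical periods. There are classes $\beta_1,\dots,\beta_r\in H_2(X,\Z)$ such that $F_1^A$ is a power series in the $q^{\beta_j}$, and under the mirror map $q^{\beta_j}=e^{2\pi iz_j}$,
\[
F_1^A=-F_1^B .
\]
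\end{enumerate}
\end{theorem}

\subsubsection{Bielliptic surfaces.}
This case is the main part of \cite{AJE}. There the spectrum is decomposed under a finite group, rearranged into Eisenstein series type by type, and evaluated by Kronecker's limit formula. The Gromov--Witten invariants are found by logarithmic degeneration and virtual localization, following Blomme \cite{Blo}.

We need none of these steps. Let $\rho$ be a root of unity whose order is that of $K_X$. Both sides lead directly to the series
\begin{equation}\label{eq:F}
\mathcal F(q)=\sum_{h,k\ge1}\frac{A(h)}{h}\,q^{hk}
=\log\prod_{k\ge1}\frac{(1-\rho q^k)(1-\bar\rho q^k)}{(1-q^k)^2},
\qquad A(h)=|1-\rho^h|^2 .
\end{equation}
On the $B$-side, $A(h)$ is an alternating sum of holonomies. On the $A$-side, it is a number of fixed points. Our Poisson summation is the device behind the Kronecker formulas and Ray and Singer's calculation for elliptic curves \cite{RS}. Counting tori by periodic points goes back to Ionel and Parker \cite{IP}. The value of $F_1^A$, written with eta functions, already appears in work of Oberdieck and Williams \cite{OW}.

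\subsubsection{Enriques surfaces.}
As in \cite{AJE}, the equality of potentials rests on the formulas of Yoshikawa \cite{Yos}, Borcherds \cite{Bor} and Oberdieck \cite{Obe}. We quote these and do not reprove them. It remains to construct the family and its free limit. The family comes from the classical Torelli theorem. For the limit, an explicit pencil in $(\mathbb P^1)^3$ replaces the general theory of degenerations of K3 surfaces with involution.

\subsection{Failure in higher dimension}
\begin{theorem}\label{C}
Let $Q$ be a quintic threefold and $Z$ an Enriques surface. For $Q\times Z$ and the product of the two mirror families, neither $F_1^A+F_1^B$ nor $F_1^A-F_1^B$ is constant.
\end{theorem}
We use only the leading term of the quintic potential, and no product formula for Gromov--Witten classes. The paper \cite{AJE} contains further results, such as a full product formula for $F_1^A$ and the exact constant in the bielliptic BCOV invariant. They are not part of the Main Theorem, and we do not treat them.

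\section{The BCOV invariant and the potential $F_1^B$}\label{sec:bcov}
This section proves Theorem \ref{A} and derives a formula for $F_1^B$ on surfaces. We write $\doteq$ for equality of functions on $S$ up to an additive constant.

\subsection{Torsion and distinguished sections}

\subsubsection{}
Give each fiber the Ricci-flat metric in the class of the polarization. It depends smoothly on $s$ and has constant volume. All norms $\|\cdot\|$ of sections are $L^2$-norms for this metric. The BCOV torsion is
\[
\T=\prod_{p,q}\bigl(\det\Delta^{p,q}_{\bar\partial}\bigr)^{(-1)^{p+q}pq}.
\]
The metric-independent invariant $\tau_{BCOV}$ of \cite{FLY,EFM21,Zha} is $\T$ times two factors. For a Ricci-flat metric, the first is a constant times a power of the volume. The second is a product of powers of the covolumes of the lattices $H^k(X_s,\Z)$, which are constant in a polarized family \cite[Prop.~4.2]{EFM21}. Hence $\log\tau_{BCOV}\doteq\log\T$.

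\subsubsection{}
The next construction is due to Deligne \cite{Del} and Fern\'andez--Pearlstein \cite{FP}. Take a polarizable variation of Hodge structures on $S$ with unipotent monodromies $e^{N_j}$. By \cite{Sch,CKS}, the Hodge bundles $F^p$ extend to subbundles of the Deligne extension. The fiber at $0$ is a mixed Hodge structure, on which each $N_j$ has type $(-1,-1)$.

Let $I^{a,b}$ be its Deligne bigrading, and put $\Psi_p=\bigoplus_{a\le p}I^{a,b}$. Since $N_j\Psi_p\subset\Psi_{p-1}$, the $\Psi_p$ define flat subbundles whose successive quotients have trivial monodromy. The bundles $F^p$ and $\Psi_{p-1}$ are complementary at $0$, hence near $0$. Therefore
\[
\Gr_F^p\simeq F^p\cap\Psi_p\simeq\Psi_p/\Psi_{p-1}.
\]
A section of $\Gr^p_F$ is \emph{distinguished} if it is flat on the right. This gives a frame of $\det\Gr_F^p$, unique up to a constant. A change of the parameters $s_j$ moves the bigrading by some $\exp(\sum c_jN_j)$, so it does not change $\Psi$. For a Hodge--Tate limit, $\Psi_p=W_{2p}$.

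The Deligne bigrading is compatible with morphisms, tensor products and duals. Hence so are distinguished sections.

Let $\eta_{p,q}$ be the distinguished frame of $\det H^{p,q}(X_s)$, and set
\[
\ell_{p,q}=\log\|\eta_{p,q}\|^2,\qquad
\eta_{BCOV}=\bigotimes_{p,q}\eta_{p,q}^{(-1)^{p+q}p}.
\]
Poincar\'e duality is an isomorphism of variations, and an isometry up to a constant. Thus
\begin{equation}\label{eq:dual}
\ell_{p,q}+\ell_{n-p,n-q}\doteq0 .
\end{equation}

\subsubsection{}
Let $m$ be the order of $K_{X_s}$. The \emph{canonical cover} $Y_s\to X_s$ is the cyclic \'etale cover of degree $m$ which trivializes it. Suppose first, as in \cite{AJE} and in all our examples, that the $Y_s$ form a $\mu_m$-cover $\Y\to\X$ with unipotent monodromy on $H^n(Y_s)$. We let $\theta$ be the distinguished frame of $H^{n,0}(Y_s)$. The pluricanonical section used in \cite{AJE} is $\theta^m$.

Only the function $\|\theta\|$ matters, and it can be defined without this assumption. Since $\operatorname{Pic}S=H^2(S,\Z)$, the bundle $f_*K_{\X/S}^m$ acquires an $m$-th root after a base change $s_j\mapsto s_j^k$, and then $\Y$ exists. Two choices of $\Y$ differ by a $\mu_m$-cover of the base. After a further base change, $\Y$ is therefore isomorphic to its translates under the Galois group of the base change. By the monodromy theorem we may also take it unipotent. Each element of this finite group multiplies $\|\theta\|$ by a positive constant, which must be $1$. So $\|\theta\|$ descends to $S$.

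\subsection{The holomorphic factorization}
Put
\begin{equation}\label{eq:u}
u=\log\T+\log\|\eta_{BCOV}\|^2-\frac{\chi}{12}\log\|\theta\|^2 .
\end{equation}
The factorization in Theorem \ref{A} says exactly that
\begin{equation}\label{eq:uF}
u\doteq4(-1)^n\re F_1^B .
\end{equation}
In particular $F_1^B$ is unique.

\begin{proof}[Proof of Theorem \ref{A}]
We first show that $u$ is pluriharmonic, by the argument of \cite{BCOV,FL}. The squared Quillen norm of $\eta_{BCOV}$ is $\T\|\eta_{BCOV}\|^2$. For any smooth family of K\"ahler metrics on the fibers, the curvature theorem of \cite{BGS} gives (see \cite[\S1.3]{Zha})
\[
dd^c\log\bigl(\T\|\eta_{BCOV}\|^2\bigr)=\frac1{12}\,f_*\bigl(c_1(T_{\X/S})\,c_n(T_{\X/S})\bigr).
\]
For our metrics the pointwise norm of $\theta$ is constant on each fiber. Hence $c_1(T_{\X/S})=f^*dd^c\log\|\theta\|^2$, and Gauss--Bonnet gives $dd^cu=0$.

Next, the Hodge norm of a section of a Deligne extension is bounded near $0$ by a constant times a power of $\prod_j|\log|s_j||$ \cite[\S5]{CKS}. Apply this to a variation and to its dual. It shows that $\ell_{p,q}$ and $\log\|\theta\|$ are $O(\sum_j\log|\log|s_j||)$. Thus $u$ is in $L^2_{loc}(\D^r)$ if and only if $\log\tau_{BCOV}$ is.

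The form $2\partial u$ is closed and holomorphic on $S$. Integrating its Laurent series gives
\[
2\partial u=\sum_ja_j\frac{ds_j}{s_j}+dH,\qquad H=\sum_{\nu\in\Z^r\setminus0}c_\nu s^\nu .
\]
The $a_j$ are real because $u$ is single valued, so $u\doteq\sum a_j\log|s_j|+\re H$. On the torus $|s_j|=\varrho_j$, the $\nu$-th Fourier coefficient of $u$ is $\frac12(c_\nu\varrho^\nu+\bar c_{-\nu}\varrho^{-\nu})$. By Bessel's inequality it is square integrable near $0$ against $\prod_j\varrho_j\,d\varrho_j$. If some $\nu_j<0$, letting $\varrho_j\to0$ forces $c_\nu=0$. So $H$ is holomorphic on $\D^r$, which proves \eqref{eq:uF}.
\end{proof}

In the examples we compute $u$ explicitly. By the second paragraph of the proof, this also verifies the $L^2_{loc}$ hypothesis.

\subsection{Specialization to surfaces}

\subsubsection{}
In any dimension, let $d_\mu^{p,q}$ be the multiplicity of the eigenvalue $\mu$ of $\Delta^{p,q}_{\bar\partial}$, and put
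\[
P_\mu(a,b)=\sum_{p,q}(-a)^p(-b)^q\,d_\mu^{p,q}.
\]
Then $P_0(1,1)=\chi$. For $\mu>0$, both $\partial$ and $\bar\partial$ are exact on the eigenspace. Hence $P_\mu=(1-a)(1-b)R_\mu$ for a polynomial $R_\mu$. Applying $\partial_a\partial_b$ at $(1,1)$, we get
\begin{equation}\label{eq:zeta}
\log\T=-\zeta'(0),\qquad\zeta(\nu)=\sum_{\mu>0}R_\mu(1,1)\,\mu^{-\nu}.
\end{equation}

\begin{lemma}\label{lem:surf}
For surfaces, $R_\mu(1,1)=d_\mu^{0,0}-d_\mu^{2,0}-d_\mu^{0,2}+d_\mu^{2,2}$, and
\[
u\doteq\log\T+2\ell_{2,0}-2\ell_{1,0}-\frac\chi{12}\log\|\theta\|^2 .
\]
\end{lemma}
\begin{proof}
The polynomial $R_\mu$ has degree at most one in each variable. Comparing the coefficients of $1,a^2,b^2,a^2b^2$ in $P_\mu$ gives $R_\mu=d_\mu^{0,0}-d_\mu^{2,0}a-d_\mu^{0,2}b+d_\mu^{2,2}ab$. Next,
\[
\log\|\eta_{BCOV}\|^2=(-\ell_{1,0}+\ell_{1,1}-\ell_{1,2})+2(\ell_{2,0}-\ell_{2,1}+\ell_{2,2}).
\]
The first bracket is constant by \eqref{eq:dual}. We have $\ell_{2,2}\doteq0$ since the volume is constant, and $\ell_{2,1}\doteq\ell_{1,0}$ by the Lefschetz isomorphism.
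\end{proof}

\begin{corollary}\label{cor:zero}
For K3 and abelian surfaces $F_1^A=0$, and $F_1^B=0$ for every polarized family of them with unipotent monodromy.
\end{corollary}
\begin{proof}
These surfaces deform to K\"ahler surfaces without curves, so $N_{1,\beta}=0$ for $\beta\neq0$; see \cite{KL} for an algebraic proof. The parallel form $\theta$ identifies the four spectra in Lemma \ref{lem:surf}, so $\T=1$. For K3 surfaces, $\chi=24$, $H^{1,0}=0$ and $\eta_{2,0}=\theta$. For abelian surfaces, $\chi=0$, and $H^2=\bigwedge^2H^1$ gives $\ell_{2,0}\doteq\ell_{1,0}$. In both cases $u\doteq0$.
\end{proof}

\section{Products and the counterexample}
We deduce Theorem \ref{C} from the Enriques case of Theorem \ref{B}, which is proved independently in Section \ref{sec:K3}.

\subsection{The $B$-side of a product}
\begin{lemma}\label{lem:prod}
Let $\X'$ and $\X''$ be families as in Theorem \ref{A}, the first with trivial canonical bundle. For the product family, $u\doteq\chi''u'+\chi'u''$.
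\end{lemma}
\begin{proof}
We check this rule for each of the three terms of \eqref{eq:u}.

We have $P_\mu=\sum_{\mu'+\mu''=\mu}P'_{\mu'}P''_{\mu''}$. The summands with $\mu',\mu''>0$ are divisible by $(1-a)^2(1-b)^2$, so they do not contribute to $R_\mu(1,1)$. Hence $R_\mu(1,1)=\chi''R'_\mu(1,1)+\chi'R''_\mu(1,1)$, and \eqref{eq:zeta} gives the rule for $\log\T$.

By the K\"unneth formula,
\[
\log\|\eta_{BCOV}\|^2\doteq\sum_{p,q,i,j}(-1)^{p+q+i+j}(p+i)\bigl(h^{i,j}(X'')\,\ell'_{p,q}+h^{p,q}(X')\,\ell''_{i,j}\bigr).
\]
By \eqref{eq:dual}, the sum $\sum(-1)^{p+q}\ell'_{p,q}$ is constant, and likewise for $\ell''$. So only the terms $p\,\ell'_{p,q}$ and $i\,\ell''_{i,j}$ survive, which gives the rule for the second term.

For the third, $\theta=\theta'\wedge\theta''$ and $\chi=\chi'\chi''$.
\end{proof}

\subsection{Comparison with the $A$-side}
\begin{proof}[Proof of Theorem \ref{C}]
Let $q_0$ be the variable of a line in $Q$. Recall that $\chi(Q)=-200$, that $c_2(Q)$ has degree $50$, and that $\chi(Z)=12$. The mirror quintic has Euler characteristic $200$. By \cite{FLY} and \cite[Main Theorem]{EFM22}, its potential in the mirror coordinate is $F_1^B\doteq-\frac{50}{24}\log q_0+O(q_0)$. Lemma \ref{lem:prod}, the signs in \eqref{eq:uF} and Theorem \ref{B} give
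\[
F_1^B\doteq12\,F^B_{1,\rm quintic}-200\,F^B_{1,\rm Enriques}
\doteq-25\log q_0+200\,F_1^A(Z)+O(q_0).
\]

A stable map of class $(0,\beta)$ is constant on the first factor, so the moduli space is $Q\times\Mbar_1(Z,\beta)$. The first factor adds the obstruction bundle $T_Q\boxtimes\mathbb E^\vee$, where $\mathbb E$ is the Hodge line bundle. Since $[\Mbar_1(Z,\beta)]^{\rm vir}$ has dimension zero, we get $N_{1,(0,\beta)}=\chi(Q)N_{1,\beta}(Z)$. Also $c_4(Q\times Z)=c_2(Q)c_2(Z)$ rationally. Hence
\[
F_1^A=-25\log q_0-200\,F_1^A(Z)+O(q_0).
\]
The sum of the two potentials contains $-50\log q_0$. At $q_0=0$, their difference is $400\,F_1^A(Z)$ up to sign and a constant. This is not constant, by \eqref{eq:O} below.
\end{proof}

\section{K3 periods and the Enriques mirror family}\label{sec:K3}
Here we prove Theorem \ref{B} for K3, abelian and Enriques surfaces.

\subsection{A family with prescribed periods}
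Write the K3 lattice as $\Lambda=U\oplus\Lambda'$, where $U$ has a basis with $e^2=f^2=0$ and $(e,f)=1$. A \emph{root} is a vector of square $-2$. Let $K\subset\Lambda'$ be a primitive sublattice of signature $(1,r-1)$ without roots. Let $k_1,\dots,k_r$ be a basis of $K$ lying in one component of the positive cone. For a large $c\geq1$, put
\[
\Omega=\Bigl\{z=x+iy=\sum z_jk_j:\ \im z_j>c\Bigr\},\qquad\theta(z)=f+z-\tfrac12z^2e .
\]
Then $y^2>2$ on $\Omega$, and $\Omega/K=(\D^*)^r$ with coordinates $s_j=e^{2\pi iz_j}$.

\begin{proposition}\label{prop:K3}
There is a polarized family of K3 surfaces $\Y\to\Omega/K$ with period $\theta(z)$, unipotent monodromy and Hodge--Tate limit. Its distinguished two-form is $\theta(z)$, and $\log\|\theta\|^2\doteq\log y^2$. The $z_j$ are quotients of canonical periods.
\end{proposition}
\begin{proof}
Let $M=(U\oplus K)^\perp$. The hyperplanes $v^\perp$, for $v\in M^\vee$ with $-2\le v^2<0$, are locally finite in the positive cone of $M$. Choose a primitive $h\in M$ with $h^2>0$ lying on none of them. This choice plays the role of the small cones of \cite{AE25}.

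For $k\in K_\C$ put $N_k(v)=(v,e)k-(v,k)e$. The isometries $T_k=\exp N_k$ commute and fix $M$. They are integral for $k\in K$, and $\theta(z)=T_zf$.

We claim that no root $\delta\in\Lambda$ is orthogonal to both $h$ and $\theta(z)$. Otherwise, the projections of $\delta$ to $M_\Q$ and $(U\oplus K)_\Q$ both lie in the negative definite space $\langle h,\re\theta,\im\theta\rangle^\perp$. The first belongs to $M^\vee$ and has square at least $-2$, so it vanishes by the choice of $h$. Thus $\delta\in U\oplus K$. Write $T_{-x}\delta=ae+bf+k$, with $a\in\R$ and $k\in K_\R$. The integer $b=(\delta,e)$ is nonzero, since $K$ has no roots. Orthogonality to $\theta(iy)$ gives $(k,y)=0$ and $a=-by^2/2$. Hence $\delta^2=-b^2y^2+k^2<-2$, a contradiction.

By the Torelli theorem and the surjectivity of the period map \cite[Ch.~6]{Huy}, the periods in $h^\perp$ which are orthogonal to no root of $h^\perp$ form a fine moduli space of marked K3 surfaces with $h$ ample. So the isometries of $\Lambda$ fixing $h$ act on the universal family. Pull this family back to $\Omega$ and divide by the $T_k$, $k\in K$. This defines $\Y$.

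The monodromies are the $T_{k_j}$, and the limit of $F^2$ is $\C\,T_{-z}\theta(z)=\C f$. Since $N_k^2(v)=-k^2(v,e)e$, the weight filtration is $W_0=W_1=\Q e$ and $W_2=W_3=e^\perp$. The limit is therefore Hodge--Tate. The form $\theta(z)$ is distinguished because $(\theta,e)=1$, and $(\theta,\bar\theta)=2y^2$. Finally $z_j=(\theta,\gamma_j)/(\theta,e)$, where the $\gamma_j\in\Lambda'\subset W_2$ are dual to the $k_j$.
\end{proof}

For a K3 surface of degree $2d$ we take $K=\langle2d\rangle$, which gives Dolgachev's mirror family \cite{Dol}. For an abelian surface with a polarization of type $(1,d)$ we take the product of Tate curves $\C^*/s^{\Z}\times\C^*/s^{d\Z}$, whose limit is Hodge--Tate by the K\"unneth formula. The deck groups are trivial, so Corollary \ref{cor:zero} proves Theorem \ref{B} in these two cases.

\subsection{The potentials of an Enriques surface}

\subsubsection{}
Let $X$ be an Enriques surface, and let $L\simeq U\oplus E_8(-1)$ be $H^2(X,\Z)$ modulo torsion. Write $\Lambda=U\oplus L\oplus L$ and $\iota(v,a,b)=(-v,b,a)$. We take $K=\{(a,-a)\}\simeq L(2)$, which has no roots, and identify it with $L$ as a group. For the $k_j$ we take a basis of $L$ made of ample classes. To find one, extend a primitive ample class to a basis and add large multiples of it to the other vectors.

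The isometry $\iota$ is $-1$ on $U\oplus K$ and $+1$ on $M\simeq L(2)$. It fixes $h$ and every period line, and it commutes with the $T_k$. So it acts on the fibers of $\Y$. A non-symplectic involution with invariant lattice $L(2)$ has no fixed points \cite[Thm.~4.2.2]{Nik}. Hence $\X=\Y/\iota$ is a polarized family of Enriques surfaces over $(\D^*)^{10}$. Its rational cohomology is constant and of type $(p,p)$, which gives part (1) of Theorem \ref{B}. The cusp defined by $W_0=\Q e$ is called the level one cusp.

\subsubsection{}
Let $\beta_j$ be the basis of $L$ dual to the $k_j$, so that the mirror map is $\tau=z$. Define
\[
\sum_{n\ge0}a(n)t^n=\prod_{n\ge1}\Bigl(\frac{1+t^n}{1-t^n}\Bigr)^8,\qquad
\Phi_1(z)=\prod_{\beta}\Bigl(\frac{1-q^\beta}{1+q^\beta}\Bigr)^{8a(\beta\cdot\beta/2)} .
\]
Here $\beta$ runs over the nonzero vectors of $L$ in the closed positive cone, the dot is the form of $L$, and $q^\beta=e^{2\pi i\beta\cdot z}$. We quote three results.
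\begin{itemize}
\item For $y^2$ large, $\Phi_1$ is the expansion of Borcherds' form $\Phi$ of weight four at the level one cusp. Its Petersson norm at the period $\theta(z)$ is given by $\|\Phi\|^2=(y^2)^4|\Phi_1(z)|^2$. See \cite[Ex.~13.7]{Bor}, \cite[\S2.2]{KMY} and \cite[\S1.1]{Obe}.
\item On Enriques surfaces, $\tau_{BCOV}$ is a constant times $\|\Phi\|^{1/2}$. See \cite[Thm.~8.3]{Yos} and \cite[\S9]{DY}.
\item By \cite[Cor.~1.2]{Obe},
\begin{equation}\label{eq:O}
F_1^A=-\tfrac18\log\Phi_1 .
\end{equation}
\end{itemize}
We have $H^{1,0}=H^{2,0}=0$ and $\chi=12$. So Lemma \ref{lem:surf} gives
\[
u\doteq\tfrac12\log\|\Phi\|-\log y^2=\tfrac12\log|\Phi_1|=-4\re F_1^A .
\]
Each $q^\beta=\prod_js_j^{\beta\cdot k_j}$ has positive exponents, so $F_1^A$ is holomorphic in $s$ and vanishes at $0$. By \eqref{eq:uF}, $F_1^B=-F_1^A$. This is part (3).

\subsection{A free limit at the level one cusp}
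The next proposition is part (2). Its proof borrows from the Strominger--Yau--Zaslow picture the idea that the positive real locus meets the vanishing torus once.

\begin{proposition}
There is a degeneration of K3 surfaces with Enriques involution which tends to the level one cusp, such that the involution is free on the central fiber.
\end{proposition}
\begin{proof}
Let $\iota(x)=(x_1^{-1},x_2^{-1},x_3^{-1})$ on $(\mathbb P^1)^3$. The $\iota$-invariant Laurent polynomials with exponents in the cube $[-1,1]^3$ define a linear system of degree $(2,2,2)$. It has no base points: use $1$ on the torus, and $x^v+x^{-v}$, for $v$ a vertex, on the boundary. Let $P$ be a general such polynomial with positive coefficients, and consider the pencil
\[
Y_t=\{tP=1\}\subset(\mathbb P^1)^3 .
\]
For small $t\neq0$ this is a smooth K3 surface, and $Y_0$ is the toric boundary. For small $t$, including $t=0$, the surface $Y_t$ misses the fixed points $(\pm1,\pm1,\pm1)$. So $\iota$ acts freely, and it remains to identify the cusp.

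The total space is smooth except for nodes at the zeros of $P$ on the double curves of $Y_0$. A small resolution is a Kulikov model of type III. For such a model, $W_0$ is spanned by the class $e'$ of the vanishing torus of a triple point \cite{FS}, \cite[\S3]{AE23}. The invariant part of $H^2(Y_t)$ has type $(1,1)$, hence finite monodromy, so $e'$ is anti-invariant. By \cite{Ste}, a primitive isotropic anti-invariant vector defines the level one cusp exactly when it pairs to $1$ with some anti-invariant integral class.

Take $t>0$ small, and let $\Sigma=Y_t\cap\R_{>0}^3$. In the coordinates $\log x_j$, the function $P$ is even, proper and strictly convex. So $\Sigma$ is a two-sphere on which $\iota$ is the antipodal map, and its class is anti-invariant.

The polynomial $p=x_1x_2x_3P$ is real, with $p(0)>0$. Near the triple point $x=0$ we use the coordinates $x_1,x_2$ and $x_3'=x_3/p$, in which $Y_t=\{x_1x_2x_3'=t\}$. There the vanishing torus is $\{|x_1|=|x_2|=t^{1/3}\}$ and $\Sigma$ is $\{x_1,x_2>0\}$. They meet transversally in one point, so $(e',[\Sigma])=\pm1$.
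\end{proof}

\section{The bielliptic mirror family}\label{sec:biell}
We construct the family for all types at once, and prove parts (1) and (2) of Theorem \ref{B}.

\subsection{A uniform presentation}
A bielliptic surface is a quotient $X=(F\times E)/G$ of a product of elliptic curves. Here $G$ is a finite group of translations of $F$, and it acts on $E$ with quotient $\mathbb P^1$. Write $F/G=\C/\Gamma$. Then $X=(\C\times E)/\Gamma$, where $\Gamma$ acts on $E$ through $G$.

The linear part of this action is a character of $\Gamma$ of order $N>1$. It lifts to a homomorphism $\Gamma\to\Z$, so it kills a primitive vector. After rescaling, $\Gamma=\Z+z_0\Z$ with $\im z_0>0$, and $1$ acts on $E$ as translation by a point $\varepsilon$ of finite order $d$. The element $z_0$ has a fixed point on $E$, which we take as the origin. It then acts by a primitive $N$-th root of unity $\rho$, and $\rho\varepsilon=\varepsilon$ because $\Gamma$ is abelian. So $X=X_{z_0}$, where for $\im z>0$ we set
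\begin{equation}\label{eq:Xz}
X_z=(\C\times E)/(\Z+z\Z),\qquad(j+hz)\cdot(w,x)=(w+j+hz,\ \rho^hx+j\varepsilon).
\end{equation}
The canonical cover is the abelian surface $Y_z=(\C\times E)/(\Z+Nz\Z)$. Put $B_z=\C/(\Z+z\Z)$. Computing with invariant constant forms gives
\begin{equation}\label{eq:coh}
H^*(X_z,\Q)=H^*(B_z,\Q)\otimes\bigl(H^0(E,\Q)\oplus H^2(E,\Q)\bigr).
\end{equation}

\subsection{The family and its limit}

\subsubsection{}
Choose $c\in E$ with $(\rho-1)c=\varepsilon$. The map $(w,x)\mapsto(w,x+c)$ induces isomorphisms $X_z\to X_{z+1}$ and $Y_z\to Y_{z+1}$. So both families descend to $\D^*$, with coordinate $s=e^{2\pi iz}$.

Write $z=\xi+iy$. We use the flat metric $|dw|^2/y+g_E$, where $g_E$ is a fixed flat metric of area one on $E$. Since $B_z$ also has area one, its class is a polarization.

The curve $B_z$ is the Tate curve $\C^*/s^\Z$. By \eqref{eq:coh}, the monodromy of $X_z$ is unipotent and the limits are Hodge--Tate. The monodromy of $Y_z$ is unipotent too, because $H_1(Y_z,\Q)$ is an extension of $H_1(B_z,\Q)$ by the constant system $H_1(E,\Q)$. This proves part (1).

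The form $dw$ has period $1$ on the invariant cycle of $B_z$, and period $z$ on a complementary cycle. So $z$ is the canonical quotient of periods, $\eta_{1,0}=dw$, and $\ell_{1,0}\doteq\log y$. Since $\chi=0$ and $H^{2,0}=0$, Lemma \ref{lem:surf} becomes
\begin{equation}\label{eq:ubi}
u\doteq\log\T-2\log y .
\end{equation}

\subsubsection{}
For part (2), put $p=e^{2\pi iz/d}$ and $v=e^{2\pi iw/d}$. Then $X_z$ is the quotient of $(\C^*/p^{N\Z})\times E$ by $\Z/d\times\Z/N$. The two generators act on the first factor by $v\mapsto e^{2\pi i/d}v$ and $v\mapsto pv$.

The Tate curve $\C^*/p^{N\Z}$ extends over $p=0$ by a N\'eron $N$-gon, and both maps extend \cite[Ch.~VII]{DR}. The first preserves every component and every node, and the second rotates the polygon by one step. So an element outside $\Z/d$ has no fixed point on the polygon, while a nontrivial element of $\Z/d$ translates $E$. The whole group therefore acts freely on the product with $E$. Dividing by $\Z/d$ gives a degeneration of $Y_z$ on which the deck group $\Z/N$ acts freely. This is the limit used in \cite{AJE}.

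\section{The $B$-side potential of a bielliptic surface}
Recall the series $\mathcal F$ and the numbers $A(h)$ from \eqref{eq:F}.

\begin{theorem}\label{thm:bB}
The family of Section \ref{sec:biell} has $F_1^B=-\mathcal F(s)$.
\end{theorem}

\subsection{The heat trace}
We use the Riemannian Laplacian, which is a constant multiple of $\Delta_{\bar\partial}$. This changes $\log\T$ by a fixed multiple of $\zeta(0)$, and we will see that $\zeta(0)=-2$.

Put $\Theta(t)=\sum_{\mu>0}R_\mu(1,1)e^{-t\mu}$. By Lemma \ref{lem:surf}, $\Theta(t)+2$ is a signed sum of the heat traces of four flat line bundles, the $2$ accounting for harmonic forms. The signed sum of their holonomies along $j+hz$ is $1-\rho^h-\bar\rho^h+1=A(h)$. Let $k_t(x-x')$ be the heat kernel of $E$. Summing over the deck transformations \eqref{eq:Xz} gives
\[
\Theta(t)+2=\sum_{j,h\in\Z}A(h)\,\frac{e^{-|j+hz|^2/4yt}}{4\pi t}\int_Ek_t\bigl((\rho^h-1)x+j\varepsilon\bigr)\,dx .
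\]
If $A(h)\ne0$, the map $x\mapsto(\rho^h-1)x+j\varepsilon$ preserves the Haar measure of $E$. The integral is then $\int_Ek_t=1$, so $E$ and $\varepsilon$ drop out. Poisson summation in $j$ yields
\begin{equation}\label{eq:heat}
\Theta(t)+2=\sqrt{\frac y{4\pi t}}\sum_{h,k\in\Z}A(h)\exp\Bigl(-\frac{h^2y}{4t}-4\pi^2k^2yt+2\pi ihk\xi\Bigr).
\end{equation}

\subsection{The Mellin transform}
\begin{proof}[Proof of Theorem \ref{thm:bB}]
We have $\zeta(\nu)=\Gamma(\nu)^{-1}\int_0^\infty\Theta(t)t^{\nu-1}dt$. The terms of \eqref{eq:heat} with $h=0$ vanish.

The terms with $hk\ne0$ have an absolute sum which decays exponentially at $t=0$ and at $t=\infty$. They contribute nothing to $\zeta(0)$, and they contribute their integral against $dt/t$ to $\zeta'(0)$. Since $\int_0^\infty t^{-3/2}e^{-a/t-bt}dt=\sqrt{\pi/a}\,e^{-2\sqrt{ab}}$, this integral is
\[
\sum_{h,k\ne0}\frac{A(h)}{|h|}\,e^{-2\pi|hk|y+2\pi ihk\xi}=4\re\mathcal F(s).
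\]

The terms with $k=0$ sum to $\phi(t/y)$, where $\phi(t)=(4\pi t)^{-1/2}\sum_hA(h)e^{-h^2/4t}$ does not depend on $z$. The function $\phi$ decays exponentially at $0$. The function $\phi-2$ decays exponentially at $\infty$, because $\Theta$ does. So the remaining part of $\zeta(\nu)$ is $y^\nu\zeta_0(\nu)$, where
\[
\zeta_0(\nu)=\frac1{\Gamma(\nu)}\int_0^\infty(\phi(t)-2)\,t^{\nu-1}dt=\frac1{\Gamma(\nu)}\Bigl(-\frac2\nu+\text{entire}\Bigr).
\]
Thus $\zeta(0)=\zeta_0(0)=-2$, and
\[
\log\T\doteq-\zeta'(0)\doteq2\log y-4\re\mathcal F(s).
\]
By \eqref{eq:ubi} we have $u\doteq-4\re\mathcal F(s)$, and \eqref{eq:uF} finishes the proof.
\end{proof}

\section{The $A$-side potential of a bielliptic surface}
Write $X=X_z$, $Y=Y_z$ and $\Gamma=\Z+z\Z$. Let $\beta_1$ be the class of the curve $\C/(d\Z+z\Z)\to X$, $w\mapsto[w,0]$. The following result and Theorem \ref{thm:bB} give part (3) of Theorem \ref{B}, and so complete the proof of the Main Theorem.

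\begin{theorem}\label{thm:bA}
One has $F_1^A=\mathcal F(q^{\beta_1})$.
\end{theorem}

\subsection{Reduction to rigid curves}
\begin{lemma}\label{lem:rigid}
For $\beta\ne0$, every stable map $g:C\to X$ in $\Mbar_1(X,\beta)$ has smooth domain, and
\[
N_{1,\beta}=\sum_g\frac1{|\operatorname{Aut}g|},
\]
where the sum runs over the isomorphism classes of maps which do not lift to $Y$.
\end{lemma}
\begin{proof}
The surface $X$ is covered by $\C^2$, so $g$ contracts every rational component of $C$. Hence $C$ has a smooth component of genus one. The rest of $C$ consists of contracted rational trees without markings, and is empty by stability. An \'etale cover of $C$ maps to the abelian surface $Y$. So $g$ lifts to a nonconstant affine map $\C\to\C^2$, and in particular $g$ is an immersion.

The maps which lift to $Y$ form an open and closed substack. The stack of their lifts is an \'etale cover of degree $N$. It is the union of the $\Mbar_1(Y,\beta')$ with $\beta'$ mapping to $\beta$. The obstruction theories agree, since $T_Y$ is the pullback of $T_X$. So this substack contributes $\frac1N\sum_{\beta'}N_{1,\beta'}(Y)$, which is zero by Corollary \ref{cor:zero}.

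If $g$ does not lift, its normal bundle $g^*K_X^{-1}$ is flat and unitary with nontrivial holonomy. Both its $H^0$ and its $H^1$ vanish. So $g$ is an isolated, reduced and unobstructed point, and it contributes $1/|\operatorname{Aut}g|$.
\end{proof}

\subsection{Counting fixed points}
\begin{proof}[Proof of Theorem \ref{thm:bA}]
The linear term of $F_1^A$ vanishes, as $c_1=0$. Suppose that $g$ does not lift to $Y$. Then the image of $\pi_1(C)$ contains an element with linear part $\operatorname{diag}(1,\rho^h)\ne1$. This linear part fixes the direction vector of the affine lift of $g$, so the direction is $\C\times0$. Hence $g$ has the form
\[
g_{\Gamma',x}:\C/\Gamma'\to X,\qquad w\mapsto[w,x],
\]
where $\Gamma'\subset\Gamma$ has finite index, is not contained in $\Z+Nz\Z$, and fixes $x\in E$. Conversely, every such pair gives a map which does not lift.

An isomorphism between two such maps commutes with the projections to $B_z$. So the sublattices coincide, and the isomorphism is an element of $\Gamma/\Gamma'$ carrying one fixed point to the other. By the orbit--stabilizer formula, $\Gamma'$ contributes $|E^{\Gamma'}|/[\Gamma:\Gamma']$ to the sum in Lemma \ref{lem:rigid}. By \eqref{eq:coh}, the class of $g_{\Gamma',x}$ is $\frac1d[\Gamma:\Gamma']\,\beta_1$ modulo torsion.

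Each sublattice of finite index is uniquely of the form $\Gamma'=l\Z+(j+hz)\Z$, with $h,l\ge1$ and $0\le j<l$. Its index is $hl$, and we need $\rho^h\ne1$. By \eqref{eq:Xz}, its fixed points are given by
\[
l\varepsilon=0,\qquad(1-\rho^h)x=j\varepsilon .
\]
The first equation says that $l=kd$ for some $k\ge1$. The second has $\deg(1-\rho^h)=A(h)$ solutions. We sum over the $kd$ values of $j$. The excluded values of $h$ have $A(h)=0$, so
\[
F_1^A=\sum_{h,k\ge1}kd\cdot\frac{A(h)}{hkd}\,q^{hk\beta_1}=\mathcal F(q^{\beta_1}).\qedhere
\]
\end{proof}

\end{document}
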